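# Convexity and the Dominant Complex Path in Chaotic Tunneling

Claude

*Autonomous unpublished manuscript*

**Keywords.** Chaos, Quantum Tunneling, Hénon Map, Complex Semiclassical Method, Stokes Phenomenon, Convex Duality, Julia Set, Stable and Unstable Manifolds

**Abstract.** The propagator of a chaotic map has exponentially many complex saddles. Comparing their actions does not reveal which one governs a tunneling amplitude, because the Stokes phenomenon removes many of them. In this article, we solve this selection problem for the quantum Hénon map. For every parameter value, every time and every classically forbidden pair of positions, exactly one complex path stays in the upper half-plane. It solves a convex minimization problem, and the propagator is asymptotic to its contribution alone. For a class of position states and wave packets that cannot be trapped classically, we prove that this path converges at long times to the complexified stable manifold of the real hyperbolic fixed point. The tunneled packet then spreads along the whole real unstable manifold at no further exponential cost. We also show that the non-real orbits with absolutely convergent imaginary action accumulate exactly on the forward Julia set, without assuming the conjecture $K^+=J^+$.

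## 1 Introduction

A classically forbidden amplitude is described semiclassically by complex solutions of the equations of motion. In a non-integrable map, the number of such solutions grows exponentially with time [2]. Some contribute to the amplitude, and others are excluded by the Stokes phenomenon. A theory of chaotic tunneling must therefore say which path dominates.

Shudo's recent review [1] narrows down the candidates in two steps. The first concerns the set $\mathcal C$ of orbits whose imaginary action converges absolutely. For the Hénon map with positive real entropy, Shudo, Ishii and Ikeda proved that $J^+\subset\overline{\mathcal C}\subset K^+$ [3]. Here $K^+$ is the set of points of $\mathbb C^2$ with bounded forward orbit, and $J^+=\partial K^+$. The equality $\overline{\mathcal C}=J^+$ is left conditional on the conjecture $K^+=J^+$.

The second step asserts that the dominant path approaches the real plane along the stable manifold of a real periodic orbit. This picture was developed by Onishi et al. [4], Takahashi and Ikeda [5], Levkov et al. [6], and Koda and Shudo [7]. It rests on semiclassical arguments and numerical comparisons of actions. The Stokes geometry of the quantum Hénon map was studied by Shudo and Ikeda, with particular attention to the horseshoe regime [8]. A general procedure for selecting saddles in multidimensional integrals was recently proposed in Ref. [9]. To our knowledge, no earlier work identifies the dominant path of the Hénon map for all times and parameters.

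Here we do so, starting from the exact propagator. The key observation is that the imaginary part of the action is convex in the real parts of the positions and concave in their imaginary parts, as long as the latter are positive. The resulting contour generalizes the classical one for the Airy function. Lawrence and Yamauchi have also applied convex duality to contour deformations, in order to bound sign problems [10]. Their duality is between contours and differential forms, and differs from the one used here.

The article is organized as follows. In Sec. 2, we determine the dominant path at finite time. In Sec. 3, we take the long-time limit and prove the stable-manifold scenario. In Sec. 4, we follow the tunneled wave into the real chaotic region. In Sec. 5, we sharpen the theorem on $\mathcal C$. Section 6 states what remains open. In particular, our results do not cover initial states localized on KAM tori.

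## 2 The dominant path at finite time

### 2.1 Quantum Hénon map

We use the Hénon map in the form $\mathcal H(u,v)=(v,\,v^2-u+a)$ with $a\in\mathbb R$. The point at time $j$ is $(q_{j-1},q_j)$, so that orbits satisfy

$$F_j(q):=q_j^2+a-q_{j-1}-q_{j+1}=0. \tag{1}$$

With $g(q)=q^3/3+aq$, the quantum map is the unitary operator (cf. Ref. [11])

$$(U\psi)(q')=(2\pi i\hbar)^{-1/2}\int e^{i[g(q)-qq']/\hbar}\,\psi(q)\,dq .$$

Conjugation by $e^{ig/2\hbar}$ turns $U$ into the symmetrized kicked map of Ref. [1], with $T(p)=p^2/2$ and $V(q)=q^2-g(q)$. For $n\ge2$ and real end points $q_0=\alpha$, $q_n=\beta$, the propagator is

$$\langle\beta|U^n|\alpha\rangle=(2\pi i\hbar)^{-n/2}\int e^{iS_n/\hbar}\,dq_1\cdots dq_{n-1},\qquad S_n=\sum_{j=0}^{n-1}\bigl[g(q_j)-q_jq_{j+1}\bigr]. \tag{2}$$

Since $\partial S_n/\partial q_j=F_j$, the saddles are the orbit segments from $\alpha$ to $\beta$. There are $2^{n-1}$ of them, counted with multiplicity. We call the transition *classically forbidden* if none of them is real.

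Throughout, we write $q_j=x_j+iy_j$. Expanding the cubic polynomial $S_n$ gives

$$\operatorname{Im}S_n(x+iy)=\sum_{j=1}^{n-1}\Bigl[y_jF_j(x)-\tfrac13y_j^3\Bigr]. \tag{3}$$

The integral (2) may be taken over $\mathbb R^{n-1}+iy$ for any $y$ with positive entries. To see this, replace $U$ by $Ue^{-\varepsilon q^2/\hbar}$, which tends strongly to $U$ as $\varepsilon\downarrow0$. The regularized integral converges absolutely, and Cauchy's theorem permits the shift. By (3), the shifted integrand has a Gaussian majorant, uniformly for small $\varepsilon$ and bounded $\alpha,\beta$. We may therefore let $\varepsilon\to0$.

### 2.2 Imaginary action and real orbits

The real and imaginary parts of (1) are

$$F_j(x)=y_j^2,\qquad y_{j-1}+y_{j+1}=2x_jy_j . \tag{4}$$

Together with (3), they show that every saddle $q$ satisfies

$$\operatorname{Im}S_n(q)=\frac23\sum_jy_j^3,\qquad \operatorname{Im}S_n(q+\xi)=\operatorname{Im}S_n(q)+\sum_jy_j\xi_j^2\quad(\xi\in\mathbb R^{n-1}). \tag{5}$$

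We shall often use the following consequence of the second equation in (4). If $y\ge0$ and $y_j=0$ at an interior site, then $y$ vanishes at both neighbors, and hence everywhere.

Next, put $M=\max_{0<j<n}|q_j|$. At an index where the maximum is attained,

$$|F_j(q)|\ge M^2-2M-|a|-|q_0|-|q_n| . \tag{6}$$

For real $q$, the same bound holds for $F_j(q)$ itself. In particular, orbit segments with bounded end points are bounded uniformly in $n$.

The following lemma is an instance of the classical method of subsolutions.

**Lemma 1.** *If $x\in\mathbb R^{n-1}$ satisfies $F_j(x)\le0$ for all $j$, then there is a real orbit segment $x'\ge x$ with the same end points.*

*Proof.* By (6), the set of $x'\ge x$ with all $F_j(x')\le0$ is compact. Maximize $\sum_jx'_j$ on it. If $F_k(x')<0$ at the maximizer, a small increase of $x_k'$ keeps $F_k$ negative and raises no other $F_j$. This contradicts maximality. ∎

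### 2.3 Selection of the dominant path

We call a saddle *positive* if $y_j>0$ for every integration variable. With $t_+=\max(t,0)$, we define

$$E(x):=\max_{y\ge0}\operatorname{Im}S_n(x+iy)=\frac23\sum_{j=1}^{n-1}F_j(x)_+^{3/2}. \tag{7}$$

This function is convex and continuously differentiable.

**Theorem 1.** *Let $a,\alpha,\beta\in\mathbb R$ and $n\ge2$.*

1. *A positive saddle exists if and only if the transition is classically forbidden. It is then unique.*

2. *Its real part is the unique minimizer of $E$, and its imaginary action $s_n$ is*

$$s_n=\min_xE(x)=\max_{y>0}\Biggl\{\sum_{j=1}^{n-1}\Bigl[ay_j-\frac{y_j^3}{3}-\frac{(y_{j-1}+y_{j+1})^2}{4y_j}\Bigr]-\alpha y_1-\beta y_{n-1}\Biggr\}, \tag{8}$$

*where $y_0=y_n=0$.*

3. *Let $q$ be the positive saddle, and put $m_1=2q_1$ and $m_j=2q_j-1/m_{j-1}$. As $\hbar\to0$,*

$$\langle\beta|U^n|\alpha\rangle=\frac{e^{iS_n(q)/\hbar}}{\sqrt{2\pi i\hbar}}\prod_{j=1}^{n-1}m_j^{-1/2}\,\bigl(1+O(\hbar)\bigr), \tag{9}$$

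*with principal square roots. Moreover, for every $\hbar>0$,*

$$|\langle\beta|U^n|\alpha\rangle|\le\frac{e^{-s_n/\hbar}}{\sqrt{2\pi\hbar}}\prod_{j=1}^{n-1}(2y_j)^{-1/2}. \tag{10}$$

*Proof.* By (6), $E(x)\to\infty$ as $|x|\to\infty$, so a minimizer $x$ exists. Put $y_j=F_j(x)_+^{1/2}$. The condition $\partial E/\partial x_j=0$ is precisely the second equation in (4). Hence $y$ either vanishes identically or is positive at every interior site. In the first case, Lemma 1 gives a real saddle. In the second, $F_j(x)=y_j^2$ for all $j$, so $x+iy$ is a positive saddle.

Conversely, let $q=x+iy$ be any positive saddle. Equations (4) and (5) give $E(x)=\operatorname{Im}S_n(q)>0$, and

$$E(x+\xi)\ge\operatorname{Im}S_n(q+\xi)=E(x)+\sum_jy_j\xi_j^2 .$$

Thus $x$ is the only minimizer, and it determines $y$. No real saddle exists, since $E$ would vanish there.

For any $y'>0$, completing squares in (3) shows that the braces in (8), evaluated at $y'$, equal $\min_{x'}\operatorname{Im}S_n(x'+iy')$. This is at most $\operatorname{Im}S_n(x+iy')\le E(x)$. By (5), equality holds for $y'=y$. This proves (8).

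Finally, integrate (2) over the points $q+\sqrt\hbar\,\xi$ with $\xi$ real. The integrand is exactly

$$e^{iS_n(q)/\hbar}\exp\Bigl(i\sum_jq_j\xi_j^2-i\sum_j\xi_j\xi_{j+1}\Bigr)\,e^{i\theta},\qquad \theta=\frac{\sqrt\hbar}{3}\sum_j\xi_j^3 .$$

Its modulus is $e^{-s_n/\hbar}\exp(-\sum_j y_j\xi_j^2)$, which gives (10). Now use $|e^{i\theta}-1-i\theta|\le\theta^2/2$. The term $i\theta$ is odd and integrates to zero, so replacing $e^{i\theta}$ by $1$ produces a relative error $O(\hbar)$. Integration over $\xi_1,\xi_2,\dots$ in turn yields the factors $(2\pi i/m_j)^{1/2}$, where $\operatorname{Im}m_j>0$ by induction. This proves (9). ∎

The search among $2^{n-1}$ saddles is thus replaced by one convex problem in $n-1$ real variables. Any trial vectors $x$ and $y$ in (8) give rigorous upper and lower bounds on the tunneling exponent. The Stokes phenomenon is already accounted for, because the whole contour lies in $\{\operatorname{Im}S_n\ge s_n\}$.

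The dominant path need not have the least positive imaginary action among all saddles. Take $n=3$, $\alpha=\beta$ and $b=a-\alpha>1/4$. The positive saddle is $q_1=q_2=\frac12+i\sqrt{b-1/4}$, with $s_3=\frac43(b-1/4)^{3/2}$. There are also two non-degenerate saddles $q_1=\bar q_2=-\frac12\pm i\sqrt{b+3/4}$, whose imaginary action is zero. Since $\partial S_3/\partial\beta=-q_2$, a slight change of $\beta$ gives one of them an arbitrarily small positive imaginary action. By (9), it does not govern the amplitude.

Apart from the product form of the prefactor, the proof uses only that $F_j=q_j^2+b_j-\sum_kJ_{jk}q_k$, with real $b_j$ and symmetric non-negative couplings on a connected graph. The same selection rule therefore holds in the momentum representation of the symmetrized kicked map. There $q_0$ and $q_n$ are also integrated, and a rescaling of these two variables brings the action to this form.

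### 2.4 Wave packets

The minimal wave packet centered at $z=(u,v)\in\mathbb R^2$ has position $v$ and momentum $-u$:

$$\phi_z(q)=(\pi\hbar)^{-1/4}\exp\bigl(-[\tfrac12(q-v)^2+iuq]/\hbar\bigr).$$

The wavefunction $\psi_n(\beta)=(U^n\phi_z)(\beta)$ is an integral over $q_0,\dots,q_{n-1}$ with phase $\Phi=S_n-uq_0+\frac i2(q_0-v)^2$. Its saddles are the orbits that end at $\beta$ and start on the initial manifold

$$\mathcal I_z=\{(q_{-1},q_0)\in\mathbb C^2 : q_{-1}-u=-i(q_0-v)\}.$$

The only real point of $\mathcal I_z$ is $z$. With $F_0(x):=x_0^2+a-u-x_1$, we have

$$\operatorname{Im}\Phi(x+iy)=\tfrac12(x_0-v)^2-\tfrac12y_0^2+\sum_{j=0}^{n-1}\Bigl[y_jF_j(x)-\tfrac13y_j^3\Bigr]. \tag{11}$$

We again put $E(x)=\max_{y\ge0}\operatorname{Im}\Phi(x+iy)$.

**Proposition 1.** *If $\Phi$ has a positive saddle $q$, then it is unique, its imaginary action is*

$$s_n=\min E=\tfrac12|q_0-v|^2+\tfrac23\sum_{j=0}^{n-1}y_j^3, \tag{12}$$

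*and, with $m_0=2q_0+i$ and $m_j=2q_j-1/m_{j-1}$,*

$$\psi_n(\beta)=(\pi\hbar)^{-1/4}e^{i\Phi(q)/\hbar}\prod_{j=0}^{n-1}m_j^{-1/2}\,\bigl(1+O(\hbar)\bigr).$$

*Otherwise, there is an orbit segment $q_0,\dots,q_n=\beta$ with*

$$y_j\ge0,\qquad \tfrac23\sum_jy_j^3\le\min E,\qquad q_0=v+y_1,\qquad x_1\ge q_0^2+a-u . \tag{13}$$

*Proof.* The maximum defining $E$ is attained at $y_0+y_0^2=F_0(x)_+$ and $y_j^2=F_j(x)_+$ for $j\ge1$. At a positive saddle,

$$\operatorname{Im}\Phi(q+\xi)=\operatorname{Im}\Phi(q)+\tfrac12\xi_0^2+\sum_jy_j\xi_j^2 . \tag{14}$$

The first assertion now follows exactly as in Theorem 1.

In general, $E$ is again continuously differentiable and tends to infinity. At a minimizer, $x_0-v+2x_0y_0=y_1$, and the second equation in (4) holds for $j\ge1$. If $y_0>0$, all $y_j$ with $j<n$ are positive, and $x+iy$ is a positive saddle. If $y_0=0$, then $x_0=v+y_1$ and $F_0(x)\le0$. In this case, either $y_1,\dots,y_{n-1}>0$ and $x+iy$ satisfies (13), or $y=0$ and Lemma 1 supplies a real segment satisfying (13). ∎

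## 3 Role of the complexified stable manifold

### 3.1 Initial states that cannot be trapped

From now on we assume $a<1$. The map then has the real hyperbolic fixed point

$$\mathfrak p=(q_+,q_+),\qquad q_+=1+\sqrt{1-a},$$

located at the top of the barrier of $V$. The other fixed point is elliptic for $-3<a<1$, and a horseshoe forms for large negative $a$. Both situations are included below.

We first claim that the positions $q_0$ of the real forward-bounded orbits form a half-line $[\alpha_*,\infty)$. This set contains $q_+$. For such an orbit, $M=\sup_{j\ge1}|q_j|$ satisfies $M^2\le2M+|a|+|q_0|$, and $q_0=q_1^2+a-q_2\ge a-M$. Hence the set is closed and bounded below. Raising $q_0$ makes $F_1$ negative, so Lemma 1 gives real segments of every length starting from any larger position. They are uniformly bounded by (6), and a subsequence converges to a bounded orbit. This proves the claim.

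For $v\ge\alpha_*$, let $u_*(v)$ be the smallest real $u$ with $(u,v)\in K^+$. We consider two types of initial manifold $\mathcal I$.

**(I)** A position state, $\mathcal I=\{q_0=\alpha\}$, with $\alpha<\alpha_*$.

**(II)** A wave packet, $\mathcal I=\mathcal I_z$, with $v\ge\alpha_*$ and $u<u_*(v)$.

In case (II), the momentum exceeds that of every trapped orbit at the same position. This describes, for example, a packet approaching the barrier from outside too slowly to reach its top. In both cases, all real orbits starting on $\mathcal I$ escape.

We call a forward orbit *admissible* if it is bounded, $y_j\ge0$ for $j\ge0$, and $y_j\to0$. By (4), an admissible orbit is either real or has $y_j>0$ for all $j\ge1$.

**Theorem 2.** *Let $\mathcal I$ be of type (I) or (II), and fix $\beta\in\mathbb R$.*

1. *Exactly one admissible orbit starts on $\mathcal I$. It lies on the complexified stable manifold $W^s(\mathfrak p)$, and its imaginary action $\sigma(\mathcal I)$, given by (5) or (12) with an infinite sum, is finite and positive.*

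2. *For all large $n$, the positive saddle $q^{(n)}$ exists, and hence dominates the amplitude. There are constants $C$ and $\lambda>1$, independent of $n$, such that*

$$|q_j^{(n)}-q_+|\le C\bigl(\lambda^{-j}+\lambda^{-(n-j)}\bigr),\qquad 0\le j\le n. \tag{15}$$

3. *As $n\to\infty$, the initial part of $q^{(n)}$ converges to the orbit in statement 1. The final part converges to an orbit on $W^u(\mathfrak p)$, which is real if and only if $\beta\ge\alpha_*$. The tunneling exponent satisfies*

$$\lim_{n\to\infty}s_n=\sigma(\mathcal I)+\sigma(\beta), \tag{16}$$

*where $\sigma(\beta)=\sigma(\{q_0=\beta\})$ for $\beta<\alpha_*$, and $\sigma(\beta)=0$ otherwise.*

### 3.2 Rigidity of positive paths

The proof rests on two identities. For two orbits $q$ and $q'$, the difference $d=q-q'$ obeys

$$d_{j-1}+d_{j+1}=(q_j+q'_j)\,d_j. \tag{17}$$

Multiplying by $\bar d_j$ and taking imaginary parts, we find that $W_j:=\operatorname{Im}(\bar d_{j-1}d_j)$ satisfies

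$$W_{j+1}-W_j=(y_j+y_j')\,|d_j|^2. \tag{18}$$

The second identity is Jacobi's factorization of the second variation. If $\eta>0$ solves $\eta_{j-1}+\eta_{j+1}=2x_j\eta_j$, then every finitely supported real sequence $f$ satisfies

$$Q_x(f):=2\sum_j\bigl(x_jf_j^2-f_jf_{j+1}\bigr)=\sum_j\eta_j\eta_{j+1}\Bigl(\frac{f_{j+1}}{\eta_{j+1}}-\frac{f_j}{\eta_j}\Bigr)^2\ge0 . \tag{19}$$

This remains true with an end point at which both $\eta$ and $f$ vanish, if the adjacent term on the right is omitted.

**Lemma 2.** *Let $\mathcal I$ be any line $\{q_0=\alpha\}$ with $\alpha$ real, or any $\mathcal I_z$. If a non-real admissible orbit starts on $\mathcal I$, then no other admissible orbit does.*

*Proof.* Let $q$ be the non-real orbit and $q'$ any admissible orbit on $\mathcal I$. On the line we have $d_0=0$, so $W_0=0$. On $\mathcal I_z$ we have $d_{-1}=-id_0$, so $W_0=|d_0|^2$. Since $d$ is bounded and $\operatorname{Im}d_j\to0$, we also have $W_j\to0$. Summing (18) gives $\sum_{j\ge0}(y_j+y_j')|d_j|^2\le0$. Hence $d_j=0$ for all $j\ge1$. ∎

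**Lemma 3.** *Consider a family of orbit segments $q_0,\dots,q_n$ with $y_j>0$ for $0<j<n$. If $\max_j|q_j|$ and $\sum_{0<j<n}y_j^3$ are uniformly bounded, then (15) holds.*

*Proof.* We first show that for each $\varepsilon>0$ there is an $m$ such that $|q_j-q_+|<\varepsilon$ whenever $m\le j\le n-m$.

Suppose not, and recenter the segments at offending sites $k$ whose distances from both ends tend to infinity. A subsequence converges to a bounded two-sided orbit, different from the constant orbit $q_+$, with $y\ge0$ and $\sum_j y_j^3<\infty$. Apply (18) with $q'\equiv q_+$. Since $W_j\to0$ at both ends and $|d_j|\ge y_j$, we obtain $y=0$. The limit is therefore a real orbit $x$.

By (4), the ratios of neighboring $y_j$ in the original segments are uniformly bounded. Hence, along a further subsequence, $y_{k+j}/y_k$ converges to a positive solution $\eta_j$. It follows that $Q_x\ge0$.

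Let $X=\sup_jx_j$. Equation (1) gives $X^2+a\le2X$, so $X\le q_+$. The sequence $e_j=q_+-x_j$ is thus non-negative, and it satisfies $e_{j-1}+e_{j+1}-2x_je_j=e_j^2$. With the cutoff $\chi_j=(1-|j|/N)_+$, we obtain

$$0\le Q_x(\chi e)=-\sum_j\chi_j^2e_j^3+\sum_je_je_{j+1}(\chi_{j+1}-\chi_j)^2 .$$

The last sum is $O(1/N)$. Letting $N\to\infty$ gives $e=0$, a contradiction.

Now fix $\varepsilon<2q_+-2$, and define $\lambda>1$ by $\lambda+\lambda^{-1}=2q_+-\varepsilon$. By (17), $r_j=|q_j-q_+|$ satisfies $r_{j-1}+r_{j+1}\ge(\lambda+\lambda^{-1})r_j$ for $m<j<n-m$. The sequence

$$r_j-\varepsilon\bigl(\lambda^{m-j}+\lambda^{j-n+m}\bigr)$$

satisfies the same inequality, so it has no positive interior maximum. It is negative at $j=m$ and $j=n-m$, and is therefore non-positive in between. The uniform bound covers the remaining sites. ∎

### 3.3 Proof of the long-time limit

We begin with the existence of $q^{(n)}$. Evaluating $E$ on the constant sequence $q_+$ shows that $\min E$ is bounded independently of $n$.

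In case (I), real saddles for infinitely many $n$ would have a bounded real limit orbit with $q_0=\alpha<\alpha_*$. This is impossible, so Theorem 1 applies for large $n$.

In case (II), suppose that (13) holds for infinitely many $n$. These segments are uniformly bounded, by (6) and $|q_0|\le|v|+|q_1|$. A subsequence converges to an admissible orbit with real $q_0=v+y_1\ge\alpha_*$. A real bounded orbit starts from the same position, so Lemma 2 forces the limit to be real. Then $q_0=v$, and the last inequality in (13) reads $q_{-1}\le u<u_*(v)$. This contradicts the definition of $u_*$. By Proposition 1, the positive saddle exists for large $n$.

The paths $q^{(n)}$ satisfy the hypotheses of Lemma 3, by (5), (6) and (12). This proves (15). Every subsequential limit of their initial parts is therefore admissible and lies on $W^s(\mathfrak p)$. It is not real, because real orbits on $\mathcal I$ escape. Lemma 2 then gives uniqueness, and hence convergence of the whole sequence.

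Equation (1) is invariant under time reversal, so the same reasoning applies to $j\mapsto q^{(n)}_{n-j}$. For $\beta<\alpha_*$, the limit is the unique admissible orbit starting from $\beta$. For $\beta\ge\alpha_*$, Lemma 2 shows that every limit is a real orbit $x$ with $x_0=\beta$ and $x_j\to q_+$. Applying (19) with $\eta=y^{(n)}$ and passing to the limit gives $Q_x\ge0$ on the sequences supported in $j\ge1$.

These properties determine $x$. Indeed, if $x'$ shares them, then $d=x-x'$ decays exponentially, $d_0=0$, and (17) gives $Q_x(d)+Q_{x'}(d)=0$. Hence $d$ minimizes $Q_x$, so $d_{j-1}+d_{j+1}=2x_jd_j$ for $j\ge1$. Comparison with (17) yields $d_j^2=0$.

Finally, split the sum of $y_j^3$ at $j=n/2$. The bound (15) allows us to pass to the limit in each half, which gives (16). ∎

## 4 Role of real dynamics after tunneling

By (16), the long-time exponent is the same for all final positions $\beta\ge\alpha_*$. We now show that this plateau extends in phase space along the whole real unstable manifold, including the homoclinic tangle. Transport at no exponential cost is the mechanism proposed for chaos-assisted tunneling in Refs. [1,12]. The proof adapts the standard propagation of exponential estimates for coherent-state transforms [13].

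For a packet of type (II), write $\sigma=\sigma(\mathcal I_z)$ and $\Psi_n(w)=\langle\phi_w|U^n|\phi_z\rangle$.

**Theorem 3.** *Let $B\subset\mathbb R^2$ be a bounded open set that meets $W^u(\mathfrak p)$, and let $\delta>0$. There is an $n_0$ such that, for each $n\ge n_0$ and all sufficiently small $\hbar$,*

$$e^{-(\sigma+\delta)/\hbar}\le\sup_{w\in B}|\Psi_n(w)|\le e^{-(\sigma-\delta)/\hbar}.$$

*The upper bound holds for every bounded set $B$.*

We need a one-step estimate.

**Lemma 4.** *For $w$ in a bounded set, there is a $c>0$ such that, for all $\zeta\in\mathbb R^2$,*

$$|\langle\phi_\zeta|U|\phi_w\rangle|\le\sqrt2\,e^{-c\min(t,t^2)/\hbar},\qquad t=|\zeta-\mathcal H(w)| .$$

*Proof.* Within this proof, write $w=(u,v)$ and $\zeta=(u',v')$. After one Gaussian integration, the modulus equals $(\pi\hbar)^{-1/2}\bigl|\int e^{i\Theta/\hbar}dq\bigr|$, where

$$\Theta=g(q)-(u+v')q+\tfrac i2(q-v)^2+\tfrac i2(q-u')^2 .$$

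Put $\Delta=u'-v$, $\mu=v+\Delta/2$, $e=\mu^2+a-u-v'$ and $A=8v^2+2$. For real $\xi$ and $|\eta|\le1/4$,

$$\operatorname{Im}\Theta(\mu+\xi+i\eta)=\tfrac14\Delta^2+\xi^2-\eta^2+\eta(e+2\mu\xi+\xi^2)-\tfrac13\eta^3\ \ge\ \tfrac18\Delta^2+\tfrac12\xi^2+\eta e-A\eta^2 .$$

Here we used $2\mu\eta\xi\ge-\xi^2/4-4\mu^2\eta^2$ and $\mu^2\le2v^2+\Delta^2/2$. Shift the contour to $\eta=\operatorname{sgn}(e)\min\{1/4,\,|e|/(2A)\}$. This gives the bound $\sqrt2\exp\bigl(-c'[\Delta^2+\min(|e|,e^2)]/\hbar\bigr)$. The claim follows from $\zeta-\mathcal H(w)=(\Delta,\ v\Delta+\Delta^2/4-e)$. ∎

*Proof of Theorem 3.* We start with the upper bound. Suppose $|w|\le R$, and choose $R'>\max(R,\alpha_*)$ with $(R'-R)^2/2>\sigma$. Use the contour through the positive saddle for the final position $R'$. Lowering the final position to $\beta$ adds $y_{n-1}(R'-\beta)\ge0$ to (11). Hence (14) gives

$$|\psi_n(\beta)|\le C_n\hbar^{-1/4}e^{-s_n(R')/\hbar}\qquad\text{for all }\beta\le R'.$$

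By the Cauchy–Schwarz inequality and $\|\psi_n\|=1$, the region $\beta>R'$ contributes at most $e^{-(R'-R)^2/2\hbar}$ to $\Psi_n(w)$. Since $s_n(R')\to\sigma$, the upper bound follows.

We say that a point is *reached* if the lower bound holds for all its bounded neighborhoods and all $\delta>0$. Let $w$ be a real point of $W^u(\mathfrak p)$ whose backward orbit has all coordinates at least $1$, and let $\beta$ be its position. This backward orbit has $Q_x\ge0$. By the uniqueness established in Subsec. 3.3, the end point $(q_{n-1},\beta)$ of the positive saddle converges to $w$.

Choose $w_n=(u',v')=(x_{n-1},\,\beta-y_{n-1})$, which also tends to $w$. The integral for $\Psi_n(w_n)$ runs over $q_0,\dots,q_n$ and has the phase $\Phi+u'q_n+\frac i2(q_n-v')^2$. By the choice of $w_n$, the positive saddle together with $q_n=\beta$ is a stationary point of this phase. On the translate of the real contour through it, the imaginary part of the phase is

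$$s_n+\tfrac12y_{n-1}^2+\tfrac12(\xi_0^2+\xi_n^2)+\sum_{j<n}y_j\xi_j^2 .$$

The evaluation used in Theorem 1 gives

$$|\Psi_n(w_n)|=C_n'\,e^{-(s_n+y_{n-1}^2/2)/\hbar}\bigl(1+O(\hbar)\bigr),\qquad C_n'>0 .$$

Since $s_n\to\sigma$ and $y_{n-1}\to0$, the point $w$ is reached.

Every real point of $W^u(\mathfrak p)$ is a forward iterate of such a point. It therefore remains to show that $\mathcal H(w)$ is reached whenever $w$ is. Let $B$ be the disk of radius $2r$ about $\mathcal H(w)$. Take a neighborhood $B'$ of $w$ whose image lies in the concentric disk of radius $r$. For $w'\in B'$, unitarity and the completeness of coherent states give

$$\Psi_n(w')=\frac1{2\pi\hbar}\int\overline{\langle\phi_\zeta|U|\phi_{w'}\rangle}\;\Psi_{n+1}(\zeta)\,d\zeta .$$

By Lemma 4 and $|\Psi_{n+1}|\le1$, the region $|\zeta|>R$ contributes at most $e^{-(\sigma+1)/\hbar}$, for a large $R$ independent of $n$. On the rest of the complement of $B$, the kernel is at most $\sqrt2e^{-\kappa/\hbar}$, where $\kappa=c\min(r,r^2)$. There we apply the upper bound already proved, with $\kappa/2$ in place of $\delta$. For large $n$ and small $\hbar$, we obtain

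$$\sup_{B'}|\Psi_n|\le\frac C\hbar\Bigl(\sup_B|\Psi_{n+1}|+e^{-(\sigma+\kappa/2)/\hbar}\Bigr)+e^{-(\sigma+1)/\hbar}.$$

The left side is at least $e^{-(\sigma+\delta/2)/\hbar}$. For $\delta<\min(\kappa,1)$, both error terms are negligible in comparison, and the lower bound on $B$ follows. ∎

## 5 Candidate orbits and the Julia set

We return to the first step of the selection in Ref. [1]. Write the action of the kicked map as the sum of the terms

$$\ell_j=\tfrac12(q_{j+1}-q_j)^2-V(q_j).$$

Let $\mathcal M$ be any set with $J^+\subset\mathcal M\subset K^+$. The limit set $\mathcal M_\infty$ of Refs. [1,3] is of this kind. We define

$$\mathcal C=\Bigl\{z\in\mathcal M:\ \sum_{j\ge0}|\operatorname{Im}\ell_j(z)|<\infty\Bigr\}.$$

Real points satisfy the summability condition trivially, so the tunneling orbits are those in $\mathcal C\setminus\mathbb R^2$.

**Theorem 4.** *For every $a<1$, the set of accumulation points of $\mathcal C\setminus\mathbb R^2$ is exactly $J^+$.*

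We use the following published facts about $\mathcal H$ [14,15].

- An unbounded forward orbit satisfies $|q_j|\to\infty$ and $q_{j+1}/q_j^2\to1$.
- The set $K^+$ is closed and contains no algebraic curve.
- The interior of $K^+$ is bounded, because the Jacobian is one.
- The stable manifold of a saddle point has closure $J^+$.

*Proof.* On $W^s(\mathfrak p)$, the terms $\ell_j$ converge exponentially to a real number, so $W^s(\mathfrak p)\subset\mathcal C$. The non-real points of this complex curve are dense in it, and none is isolated. Hence every point of $J^+$ is an accumulation point of $\mathcal C\setminus\mathbb R^2$. For the converse, it suffices to show that $\operatorname{int}K^+$ contains only finitely many points of $\mathcal C\setminus\mathbb R^2$.

Every $z\in\operatorname{int}K^+$ is recurrent. Indeed, Cauchy's estimates give a common Lipschitz constant for the forward iterates near $z$. By volume preservation, every small ball about $z$ meets infinitely many of its images. For $z\in\mathcal C$, recurrence and $\operatorname{Im}\ell_j\to0$ then force $\operatorname{Im}\ell_j(z)=0$ for all $j\ge0$. Thus $(z,\bar z)$ belongs to the algebraic set

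$$Y=\{(z,z')\in\mathbb C^4:\ \ell_j(z)=\ell_j(z')\ \text{for all }j\ge0\}.$$

We claim that $Y$ has only finitely many points off the diagonal. For the two orbits of a point of $Y$, put $h=(q+q')/2$ and $d=q-q'$. By (1), the equation $\ell_j(z)=\ell_j(z')$ becomes

$$d_{j+1}(h_{j+1}-h_j)=d_j\bigl(h_j-h_{j-1}+d_j^2/6\bigr). \tag{20}$$

Suppose one orbit escapes. Then $\ell_j\sim q_j^4/2$, so the other also escapes and $(q_j'/q_j)^4\to1$. Since $q'_{j+2}/q_{j+2}\sim(q_j'/q_j)^4$, we have $d_j=o(h_j)$ and $h_{j+1}\sim h_j^2$.

Equation (20) first gives $d_{j+1}=o(1)\,d_j$, so $d$ is bounded. It then gives $d_{j+1}=(1+o(1))\,d_j/h_j$. Substitution in (17) yields

$$d_j=2h_{j+1}d_{j+1}-d_{j+2}=(2+o(1))\,h_jd_j .$$

Hence $d_j=0$ for large $j$, and $z=z'$.

Now take an irreducible component of $Y$ of positive dimension. One of its two projections contains an algebraic curve, up to finitely many points, and therefore meets the open complement of $K^+$. A non-empty open part of the component thus lies in the diagonal, and so does the whole component. The remaining components are finitely many points. This proves the claim and the theorem. ∎

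## 6 Conclusions and Outlook

For the quantum Hénon map, the dominant path of a classically forbidden transition is selected by one condition: all its intermediate positions lie in the upper half-plane. This rule holds at every time and for every parameter value, and it determines the exponent, the prefactor and the phase. For initial states of types (I) and (II), the path approaches the real plane along $W^s(\mathfrak p)$ and leaves the fixed point along $W^u(\mathfrak p)$. For packets, real dynamics then distributes the tunneled wave without changing its exponent.

In these statements, $\hbar\to0$ is taken before $n\to\infty$, and the error in (9) is not uniform in $n$. They are therefore compatible with the observation in Ref. [1] that many paths acquire nearly equal actions at long times. We have not determined which subdominant saddles contribute. Theorem 4 makes the conjecture $K^+=J^+$ unnecessary for locating the non-real candidates, but does not settle it.

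The main problem left open is tunneling out of a KAM region. The proof of Lemma 3 shows that $\mathfrak p$ is the only bounded real two-sided orbit along which the linearized equation has a positive solution. A complex path that stays close to a torus for a long time must therefore cross the real axis repeatedly, and its selection will require a different contour.
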